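\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Calibrated Click-Through Auctions\\ in Arbitrary Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller runs a second-price auction for clicks, knows the values per click, and
chooses the calibrated estimates of the click-through rates by which the bids are
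ranked. Bergemann, D\"utting, Paes Leme and Zuo showed that she can extract almost
the whole surplus from symmetric bidders. We characterize her optimal revenue for
every number of bidders and every prior. It equals the value of a relaxed problem
in which she may break ties as she likes, except at finitely many explicit score
levels. This gives a necessary and sufficient condition for full surplus
extraction.

In particular, if no click-through rate is constant, symmetry can be replaced by
equality of the bidders' expected values, and no weaker condition on the
expectations suffices. With $K$ signals per bidder the seller then loses at most a
fraction $2/(K-1)$ of the surplus, and the order $1/K$ is optimal. For finite
priors we give a fully polynomial-time approximation scheme, with the number of
bidders as part of the input.
\end{abstract}

\section{Introduction}

An advertising platform ranks each bid after multiplying it by an estimate of the
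click-through rate. The estimates determine both the winner and the price, so a
platform that cannot change its auction can still change its revenue by changing
its estimates. \citet{bdpz21} study this choice under the requirement that each
bidder's estimate be calibrated. Their main result (Theorem~4.1) is that, in a
symmetric environment, correlated estimates bring the revenue arbitrarily close to
the efficient surplus.

Advertisers are seldom symmetric. We ask which environments allow the seller to
extract the surplus, and how much she can earn in the others. The answers rest on
one observation. The seller would like the two highest scores to be tied, so that
the price is high, and she would like the tie to go to the better ad. The auction
breaks ties blindly. However, small perturbations of the scores can choose the
winner while telling each bidder almost nothing, and exact calibration can be
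restored at negligible cost.

Our first result, Theorem~\ref{thm:shortlist}, is an explicit sufficient condition
for full extraction when no click-through rate is constant. It holds whenever all
bidders have the same expected value per impression, whatever their number, their
marginal distributions and their correlation. It also holds whenever each bidder's
expected value, conditional on being among the best two, is at least the largest
unconditional expected value. With three or more bidders, full extraction
therefore holds on an open set of priors. The loss with $K$ signals is $O(1/K)$,
uniformly over these environments, and this order cannot be improved
(Proposition~\ref{prop:lower}).

Our main result, Theorem~\ref{thm:main}, has no hypothesis on the prior. It
identifies the optimal revenue with the maximum of a linear program in which the
seller controls tie-breaking, and with the value of its dual. Her control fails
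only at a level that is both the lowest possible value of some bidder and the
highest possible value of some bidder, and the theorem describes exactly what she
can do there. Corollary~\ref{cor:criterion} is the resulting criterion for full
extraction. For two bidders with nonconstant rates, at least one of which is
always positive, it reduces to equality of the two means
(Proposition~\ref{prop:two}).

The general characterization is variational, and we do not obtain a closed form.
Propositions~\ref{prop:irrational} and~\ref{prop:roots} show that the set of priors
permitting full extraction is not described by finitely many rational linear
inequalities. The optimum can nevertheless be approximated efficiently. Theorem~\ref{thm:fptas} computes an
exactly calibrated structure with a $1-\epsilon$ fraction of the optimal revenue,
in time polynomial in $1/\epsilon$ and the size of the input.

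\subsection{Related Literature}

The auction is the single-slot case of the one analyzed by \citet{eos07} and
\citet{varian07}, and calibration is understood as in \citet{fv97}. The model is
that of \citet{bdpz21}, whose arXiv numbering we use. Besides symmetric
environments, they obtain full extraction for two bidders with equal means and a
two-point prior (Proposition~4.5), and hence for mixtures of such priors
(Lemma~4.4). For unequal means they treat two bidders and two states, and find the
optimum in one subcase.

\citet{clxz24} point out that the general problem with known values was left open
even for two bidders. They study a variant with private, atomless values and rates
bounded away from zero. Atomless values remove the discontinuity at ties, and they
obtain an approximation scheme whose running time is exponential in the number of
bidders. Our algorithm treats known values and any number of bidders; it does not
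cover their variant. \citet{dtwz25} find optimal calibrated signals when payment is
per impression and the prior is symmetric on binary outcomes. \citet{ltwz26} obtain
full extraction with independent signals in a second-price auction with strategic
bidders, again for symmetric priors.

Several of our tools have precedents. Ranking bidders along a ladder of nearby
scores is the ``dispersion along the diagonal'' of \citet{bdpz21}, and
\citet{dtwz25} use such a ladder to imitate a favorable tie-breaking rule in their
setting. Overlapping labels of this kind go back to \citet{rubinstein89}. Setting
aside a little probability to restore calibration is an idea of \citet{clxz24}, and
Lemma~\ref{lem:repair} is a version of it. Our addition is to separate the two
tasks. The ladder is uniform and slightly miscalibrated, and each bidder is then
repaired separately, so no relation among the bidders' distributions is needed.
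Making tie-breaking part of the solution is in the spirit of \citet{sz90}. Our dual
is of the type familiar from \citet{dm19} and from the no-trade conditions of
\citet{abst21}.

\section{Model}

There are $n\ge2$ bidders with known values per click $v_i>0$. The vector
$r\in[0,1]^n$ of click-through rates (CTRs) has an arbitrary Borel distribution.
An \emph{information structure} is a joint distribution of $r$ and a vector of
signals $s\in[0,1]^n$. We work with the \emph{value per impression} $w_i=v_ir_i$
and the \emph{score} $t_i=v_is_i$.

Let $\mu_i=\E w_i$, and let $l_i$ and $h_i$ be the smallest and largest points of
the support of $w_i$. Bidder $i$ is \emph{constant} if $l_i=h_i$, and
\emph{efficient} at $w$ if $w_i=\max_jw_j$. We assume $\mu_i>0$ for all $i$. This
loses nothing: other bidders have score zero and can be deleted, and the revenue
is zero if fewer than two bidders remain. We write $\E[X;A]$ for $\E[X\one_A]$.

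\paragraph{Auction Mechanics.}
Let $t_{(1)}\ge t_{(2)}$ be the two highest scores. A bidder $i^*$ with the highest
score wins, with ties broken uniformly at random, and pays
$v_{i^*}t_{(2)}/t_{(1)}$ per click. The revenue is thus
\[
\Rev(t)=\E\left[w_{i^*}\,\frac{t_{(2)}}{t_{(1)}}\right].
\]

\paragraph{Calibration.}
The structure is \emph{calibrated} if $\E[w_i\mid t_i]=t_i$ for every $i$. Then
$t_i\in[l_i,h_i]$ almost surely. Also $w=0$ almost surely on $\{t_{(1)}=0\}$, so
the value given to $0/0$ does not matter; we take it to be $1$. If $Y_i$ is any
random label, the score $t_i=\E[w_i\mid Y_i]$ is calibrated by the tower property.
A structure is \emph{finite} if each score takes finitely many values.

\paragraph{Surplus Extraction.}
Let $\OPT$ be the supremum of $\Rev(t)$ over calibrated structures, and $\OPT_K$
the supremum over those with at most $K$ scores per bidder. Both are at most the
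efficient surplus $W=\E\max_iw_i$. \emph{Full extraction} means $\OPT=W$. The
no-disclosure structure $t_i=\mu_i$ earns the second-highest mean. An environment
is \emph{symmetric} if $w_1,\dots,w_n$ are exchangeable.

\section{Surplus Extraction Without Symmetry}

\subsection{A First Example: Hiding the Winner}

Take three bidders with unit values and three equally likely states:
\begin{center}
\begin{tabular}{c|ccc}
\toprule
 & $r_1$ & $r_2$ & $r_3$\\ \midrule
state 1 & $0.9$ & $0.4$ & $0.2$\\
state 2 & $0.3$ & $0.7$ & $0.5$\\
state 3 & $0.3$ & $0.4$ & $0.8$\\
\bottomrule
\end{tabular}
\end{center}
The marginals all differ, but each has mean $0.5$. No-disclosure earns $0.5$,
against a surplus of $0.8$, and the entire gap is due to blind tie-breaking.

Draw $U$ uniformly from $\{1,\dots,L\}$. Give the efficient bidder the label $U$
and the others the label $U+1$. A bidder receives each label $j\in\{2,\dots,L\}$
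with probability $1/L$ in every state, so these labels are uninformative. Attach
the score $0.5-\delta j$ to label $j$. Unless $U\in\{1,L\}$, only uninformative
labels occur, the efficient bidder wins, and he pays almost his value. The
calibration error of these labels is at most $\delta L$, and $\delta$ can be chosen
after $L$. We show below that so small an error is cheap to remove.

\subsection{A Second Example: A Constant Bidder}

Ties cannot always be controlled. Let $w_1=1/2$, and let $w_2$ be uniform on
$\{1/4,3/4\}$. The means are equal and $W=5/8$. But $t_1$ is fixed at $1/2$, so
bidder~2's score reveals whether he is ahead. Given $t_2$, the expected revenue is
$\min(1/2,t_2)$, and hence $\OPT=1/2$.\footnote{Proposition~4.5 of \citet{bdpz21}
must therefore be read with nonconstant rates, as is assumed in its restatement in
their appendix.}

\subsection{Shortlists}

A \emph{shortlist} is a random set $D$ of at least two bidders, jointly distributed
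with $w$, that almost surely contains an efficient bidder.

\begin{theorem}[Full Extraction from a Shortlist]\label{thm:shortlist}
Suppose that no bidder is constant and that some shortlist $D$ satisfies
\begin{equation}\label{eq:shortlist}
\E[w_i\mid i\in D]\ \ge\ \max_j\mu_j\qquad\text{whenever }\Pr(i\in D)>0 .
\end{equation}
Then $\OPT=W$. More precisely, $\OPT_K\ge\bigl(1-\frac{2}{K-1}\bigr)W$ for every
$K\ge4$.
\end{theorem}

We need two lemmas, which also drive the later sections. The first turns nearly
calibrated scores into calibrated ones.

\begin{lemma}[Repair]\label{lem:repair}
Let $Y_1,\dots,Y_n$ be jointly distributed with $w$, each taking finitely many
values that are real numbers or a blank $\bot$. For real $y$ put
$e_i(y)=\E[w_i-y;\,Y_i=y]$, and let
\[
\kappa_i=\sum_y\left(\frac{e_i(y)^+}{\E(y-w_i)^+}+\frac{e_i(y)^-}{\E(w_i-y)^+}\right),
\]
where a fraction with numerator zero counts as zero. Suppose that $\eta\in(0,1)$
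and $\kappa_i\le\eta$ for all $i$. Let $H$ be an independent event of probability
$1-\eta$. Then there is a calibrated $t$ such that, on $H$, $t_i=Y_i$ whenever
$Y_i\ne\bot$.

Apart from the real values of $Y_i$, the score $t_i$ takes at most one value.
Alternatively, one can require that $t_i=w_i$ whenever $t_i$ is not a real value of
$Y_i$.
\end{lemma}

\begin{proof}
Let $\kappa_i(y)$ be the summand at $y$. On $H$ put $Y_i'=Y_i$. Off $H$, draw a
tentative label independently of $w$: it is $y$ with probability
$(1-\eta)\kappa_i(y)/\eta$, and $\bot$ with the remaining probability. Put $Y'_i=y$
if the tentative label is $y$ and $(w_i-y)e_i(y)<0$, and put $Y_i'=\bot$ otherwise.
If $e_i(y)>0$, then
\[
\E[w_i-y;\,Y_i'=y]=(1-\eta)e_i(y)-(1-\eta)\kappa_i(y)\,\E(y-w_i)^+=0 .
\]
The case $e_i(y)<0$ is symmetric, and the case $e_i(y)=0$ is immediate. So each
real label equals its conditional mean. Use it as the score. On $\{Y_i'=\bot\}$ use
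either $\E[w_i\mid Y_i'=\bot]$ or $w_i$.
\end{proof}

For a finite set $F$ of positive numbers, let $R_F(w,t)$ be the revenue at $(w,t)$
under the following modified rule. If the highest score lies in $F$, a tie goes to
a tied bidder with the largest $w_i$. Other ties are broken uniformly. Write
$\Rev_F(t)=\E R_F(w,t)$.

\begin{lemma}[Choosing the Winner]\label{lem:ties}
Let $t$ be finite and calibrated, and suppose that $\tau>l_i$ whenever $\tau\in F$
and $\Pr(t_i=\tau)>0$. For every integer $L\ge3$ and every $\eta\in(0,1)$ there is
a finite calibrated $t'$ with
\[
\Rev(t')\ge(1-\eta)^2\,(1-2/L)\,\Rev_F(t).
\]
For each bidder, $t'$ replaces each of his scores in $F$ by $L-1$ scores and adds
at most one further score.
\end{lemma}

\begin{proof}
Let $I$ be the winner at $(w,t)$ under the modified rule. Draw $U$ independently
and uniformly from $\{1,\dots,L\}$, and put $J_i=U+\one\{i\ne I\}$. Choose
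$\delta>0$ so that $\delta L$ is less than the distance between any two distinct
scores that occur, and at most $\eta\min F$. Define
\[
Y_i=\begin{cases}
t_i&\text{if }t_i\notin F,\\
t_i-\delta J_i&\text{if }t_i\in F\text{ and }2\le J_i\le L,\\
\bot&\text{otherwise.}
\end{cases}
\]

\step{Step 1: Calibration.}
Scores outside $F$ have no error. For $2\le j\le L$ we have
$\Pr(J_i=j\mid w,t,I)=1/L$. Hence, for $\tau\in F$,
\[
e_i(\tau-\delta j)=\tfrac1L\,\E[w_i-\tau+\delta j;\,t_i=\tau]
=\tfrac{\delta j}{L}\Pr(t_i=\tau).
\]
These errors are nonnegative and sum to at most $\delta L$. Therefore
\begin{equation}\label{eq:tiecost}
\kappa_i\le\frac{\delta L}{\min_\tau\E(\tau-\delta L-w_i)^+},
\end{equation}
where $\tau$ ranges over bidder $i$'s scores in $F$ (and $\kappa_i=0$ if he has
none). Each such $\tau$ exceeds $l_i$, so the denominator has a positive limit as
$\delta\to0$. For small $\delta$, Lemma~\ref{lem:repair} applies and gives $t'$.

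\step{Step 2: Revenue.}
The event $H\cap\{2\le U\le L-1\}$ is independent of $(w,t,I)$ and has probability
$(1-\eta)(1-2/L)$. On it, $t'=Y$ and $(1-\eta)t_i\le t_i'\le t_i$ for all $i$.
Strict comparisons between scores are preserved. If $t_{(1)}\in F$, then $I$ has
the unique highest score in $t'$. Otherwise the set of highest bidders is
unchanged. In both cases $t'_{(2)}/t'_{(1)}\ge(1-\eta)t_{(2)}/t_{(1)}$. Off this
event the revenue is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortlist}]
Let $\tau=\max_j\mu_j$, and put
\[
a_i=\E[w_i-\tau;\,i\in D],\qquad b_i=\E[\tau-w_i;\,i\notin D]=a_i+\tau-\mu_i .
\]
By \eqref{eq:shortlist}, $0\le a_i\le b_i$. Give bidder $i$ the score $\tau$ when
$i\in D$. When $i\notin D$, toss an independent coin and give him $\tau$ with
probability $a_i/b_i$ (with probability one if $b_i=0$). Otherwise give him
$\E[w_i\mid i\notin D]$, which is at most $\tau$ because $b_i\ge0$. This structure
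is calibrated and has at most two scores per bidder.

All members of $D$ are tied at the highest score, so $\Rev_{\{\tau\}}(t)=W$. No
bidder is constant, so $\tau\ge\mu_i>l_i$ for all $i$. Apply Lemma~\ref{lem:ties}
with $F=\{\tau\}$ and $L=K-1$. The result has at most $(L-1)+2=K$ scores per
bidder. Now let $\eta\to0$.
\end{proof}

\begin{corollary}[Equal Means]\label{cor:means}
If no bidder is constant and $\mu_1=\dots=\mu_n$, then $\OPT=W$, and
$\OPT_K\ge(1-\frac2{K-1})W$ for $K\ge4$.
\end{corollary}

\begin{proof}
Take $D=\{1,\dots,n\}$.
\end{proof}

This contains Theorem~4.1 of \citet{bdpz21}. In a symmetric environment the means
are equal, and if one bidder is constant then all are, so that no-disclosure earns
$W$.

\begin{corollary}[Robustness]
Consider a symmetric environment with $n\ge3$ in which the $w_i$ are not almost
surely all equal. Then full extraction holds for every prior that is sufficiently
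close to it in total variation.
\end{corollary}

\begin{proof}
Let $D$ consist of the two bidders with the largest $w_i$, with ties broken
uniformly. Under symmetry, $\Pr(i\in D)=2/n$ and
\[
\E[w_i\mid i\in D]=\E\,\frac{w_{(1)}+w_{(2)}}2>\E\,\frac{w_1+\dots+w_n}{n}=\mu_i .
\]
So \eqref{eq:shortlist} holds strictly, and no bidder is constant. Both properties
survive a small change of the prior.
\end{proof}

The following bound is proved in Appendix~\ref{app:lower}.

\begin{proposition}[Number of Signals]\label{prop:lower}
There is an environment with two nonconstant bidders and equal means in which
$W-\OPT_K\ge1/(80K)$ for every $K$.
\end{proposition}

\section{Optimal Revenue in General Environments}

\subsection{The Relaxed Problem}\label{sec:relaxed}

A score can be moved downward unless it is the bidder's lowest possible value, and
upward unless it is his highest. A tie can thus resist perturbation only at a level
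in the set
\[
Z=\{l_1,\dots,l_n\}\cap\{h_1,\dots,h_n\}.
\]
We call these levels \emph{critical}, and we call the environment \emph{regular} if
$Z$ is empty. The value of a constant bidder is critical. Zero is never critical.

Replace each $c\in Z$ on the real line by three points $c^-<c<c^+$. Here $c^-$
closes the interval below, $c^+$ closes the interval above, and $c$ is isolated.
The points of this ordered space are \emph{extended scores}, and $Z$ now denotes
the set of middle copies. We write $\bar x$ for the real number underlying $x$.
Bidder $i$ may use the compact set $T_i=\{x:l_i\le x\le h_i\}$, where a critical
endpoint means its middle copy. Let $T=T_1\times\dots\times T_n$.

A \emph{relaxed structure} is a random $x\in T$, jointly distributed with $w$, such
that $\E[w_i\mid x_i]=\bar x_i$ for all $i$. Let $S(x)$ be the set of bidders with
the highest extended score, and define
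\[
R(w,x)=\omega(w,x)\,\frac{\bar x_{(2)}}{\bar x_{(1)}},\qquad
\omega(w,x)=\begin{cases}
\frac1{|S(x)|}\sum_{i\in S(x)}w_i&\text{if }x_{(1)}\in Z,\\[3pt]
\max_{i\in S(x)}w_i&\text{otherwise.}
\end{cases}
\]
In a regular environment, a relaxed structure is just a calibrated structure, and
$R$ is the revenue when the seller breaks every tie as she likes.

\subsection{Optimal Information Structure}

\begin{theorem}[Optimal Revenue]\label{thm:main}
In every environment,
\[
\OPT=\max_{x}\ \E R(w,x)
=\inf_{\alpha}\ \E\left[\max_{z\in T}\Bigl\{R(w,z)+\sum_{i=1}^n\alpha_i(z_i)(w_i-\bar z_i)\Bigr\}\right].
\]
The first maximum is over relaxed structures and is attained. The infimum is over
continuous functions $\alpha_i:T_i\to\mathbb R$. Finite calibrated structures come
arbitrarily close to $\OPT$.
\end{theorem}

The proof rounds a relaxed structure to a grid and then applies
Lemma~\ref{lem:ties}. All bidders are rounded by the same monotone map, always
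toward the inside of their ranges.

Fix a finite set $C\subset[0,\max_ih_i]$ that contains $0$ and all $l_i$ and $h_i$.
A \emph{gap} is an interval $(c,c')$ between consecutive points of $C$. Its
midpoint $m$ divides it into a lower half $(c,m]$ and an upper half $(m,c')$. We
attach the remaining extended scores outside $Z$ to these halves:
\begin{itemize}
\item For $c\in Z$, the point $c^-$ joins the half just below it, and $c^+$ joins
the half just above it.
\item A noncritical $c\in C$ joins the half just below it if $c=h_j$ for some $j$,
and the half just above it otherwise.
\end{itemize}
If a half of $(c,c')$ meets $T_i$, then
\begin{equation}\label{eq:inside}
l_i\le c<c'\le h_i .
\end{equation}
For interior points and for $c^\pm$ this follows from the definition of $T_i$. A
noncritical point that joins the half below it equals some $h_j$, and so differs
from $l_i$. One that joins the half above it differs from $h_i$.

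Let $\Gamma$ be a finite subset of $[0,\max_ih_i]$ containing $C$ and all
midpoints, and let $F=\Gamma\setminus C$. Define $\phi(x)=x$ for $x\in Z$. In a
lower half, let $\phi(x)$ be the smallest point of $F$ that is at least $\bar x$.
In an upper half, let it be the largest point of $F$ that is at most $\bar x$. Then
$\phi$ is positive and nondecreasing, and it maps every score outside $Z$ into $F$.

For a half $P$ of a gap with midpoint $m$, put $\beta_i(P)=\E(w_i-m)^+$ if $P$ is a
lower half, and $\beta_i(P)=\E(m-w_i)^+$ if it is an upper half. By
\eqref{eq:inside}, $\beta_i(P)>0$ whenever $P$ meets $T_i$.

\begin{lemma}[Rounding]\label{lem:round}
Let $x$ be a relaxed structure and $\eta\in(0,1)$. Suppose that for every $i$,
\begin{equation}\label{eq:roundcost}
\sum_{P:\,P\cap T_i\ne\emptyset}
\frac{\E\bigl[\,|\phi(x_i)-\bar x_i|;\ x_i\in P\,\bigr]}{\beta_i(P)}\le\eta .
\end{equation}
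Then there is a finite calibrated $t$ with
\[
\Rev_F(t)\ge(1-\eta)\,\E\left[\omega(w,x)\,\frac{\phi(x_{(2)})}{\phi(x_{(1)})}\right].
\]
If $C$ contains the support of every $w_i$, we may take $t\in\Gamma^n$.
\end{lemma}

\begin{proof}
Put $Y_i=\phi(x_i)$. Since $\E[w_i\mid x_i]=\bar x_i$, we have
$e_i(y)=\E[\bar x_i-y;\,Y_i=y]$. Scores in $Z$ contribute nothing. A lower half $P$
contributes nonpositive terms, at points $y\le m$, where
$\E(w_i-y)^+\ge\beta_i(P)$. An upper half contributes nonnegative terms, at points
$y\ge m$, where $\E(y-w_i)^+\ge\beta_i(P)$. Hence $\kappa_i$ is at most the left
side of \eqref{eq:roundcost}, and Lemma~\ref{lem:repair} gives a finite calibrated
$t$ that equals $Y$ on $H$. Its alternative form gives the last assertion.

By monotonicity, the two highest entries of $Y$ are $\phi(x_{(1)})$ and
$\phi(x_{(2)})$. If $x_{(1)}\in Z$, the highest bidders in $Y$ are exactly $S(x)$,
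and both $R$ and $R_F$ break the tie uniformly. Otherwise $\phi(x_{(1)})\in F$, and
the highest bidders in $Y$ include $S(x)$. In both cases
$R_F(w,Y)\ge\omega(w,x)\phi(x_{(2)})/\phi(x_{(1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compare the two primal problems and then pass to the dual.

\step{Step 1: Upper bound.}
A calibrated structure is a relaxed structure, with critical scores read as middle
copies. Its revenue is at most $\E R(w,t)$, because an average is at most a
maximum.

\step{Step 2: Implementation.}
Let $x$ be a relaxed structure, and fix $C$. Let the mesh of $\Gamma$ tend to zero.
Then $\phi(z)\to\bar z$ uniformly, while the numbers $\beta_i(P)$ do not change. So
\eqref{eq:roundcost} holds with $\eta\to0$. On $\{\bar x_{(1)}=0\}$ we have $w=0$
almost surely. By bounded convergence, the lower bound in Lemma~\ref{lem:round}
tends to $\E R(w,x)$.

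Each structure $t$ given by that lemma satisfies the hypothesis of
Lemma~\ref{lem:ties}, since $t_i\ge l_i$ and $l_i\notin F$. So finite calibrated
structures have revenue arbitrarily close to $\Rev_F(t)$, or higher. Together with
Step~1, this proves $\OPT=\sup_x\E R(w,x)$ and the last assertion of the theorem.

\step{Step 3: Attainment.}
We check that $R$ is upper semicontinuous. Let $(w^k,x^k)\to(w,x)$. For large $k$
we have $S(x^k)\subseteq S(x)$. If $x_{(1)}\in Z$, this point is isolated, so
eventually $S(x^k)=S(x)$ and $x^k_{(1)}=x_{(1)}$, and $\omega$ converges. Otherwise
$\omega(w^k,x^k)\le\max_{i\in S(x)}w_i^k$, which tends to $\omega(w,x)$. The ratio
$\bar x_{(2)}/\bar x_{(1)}$ is continuous where $\bar x_{(1)}>0$, and takes its
largest value $1$ where $\bar x_{(1)}=0$.

Let $M$ be the set of laws of $(w,x)$ on $\operatorname{supp}(w)\times T$ with the
given law of $w$. It is convex and weakly compact. A law in $M$ is a relaxed
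structure if and only if $\E[\alpha_i(x_i)(w_i-\bar x_i)]=0$ for all $i$ and all
continuous $\alpha_i$. These conditions define a closed set, which contains full
disclosure. The upper semicontinuous functional $\E R$ attains its maximum on it.

\step{Step 4: Duality.}
For $\rho\in M$ let
$\Lambda(\rho,\alpha)=\E_\rho[R(w,x)+\sum_i\alpha_i(x_i)(w_i-\bar x_i)]$. Then
$\inf_\alpha\Lambda(\rho,\alpha)$ equals $\E_\rho R$ if $\rho$ is a relaxed
structure, and $-\infty$ otherwise. The function $\Lambda$ is affine and upper
semicontinuous in $\rho$, and affine and continuous in $\alpha$. As $M$ is compact
and convex, the minimax theorem of \citet{sion58} gives
$\max_\rho\inf_\alpha\Lambda=\inf_\alpha\max_\rho\Lambda$.

Finally, an upper semicontinuous function of $(w,z)$, with $z$ in a compact metric
space, has a maximizer $z(w)$ that is Borel in $w$
\citep[Proposition~7.33]{bs78}. So the maximum over $\rho$ can be taken separately
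at each $w$.
\end{proof}

\begin{corollary}[Criterion for Full Extraction]\label{cor:criterion}
Full extraction holds if and only if some relaxed structure has
$R(w,x)=\max_iw_i$ almost surely.

In a regular environment, it holds if and only if some calibrated structure has the
following property: almost surely on $\{w\ne0\}$, at least two bidders share the
highest score and one of them is efficient.
\end{corollary}

\begin{proof}
We have $R(w,x)\le\max_iw_i$ everywhere, and the maximum in
Theorem~\ref{thm:main} is attained. For $w\ne0$, equality means that
$\omega(w,x)=\max_iw_i$ and $\bar x_{(2)}=\bar x_{(1)}$.
\end{proof}

\subsection{Two Bidders}

\begin{proposition}[Two Bidders]\label{prop:two}
Let $n=2$.
\begin{enumerate}
\item If some bidder is constant, then $\OPT=\min(\mu_1,\mu_2)$.
\item If neither bidder is constant, then $\OPT\ge W-|\mu_1-\mu_2|$.
\item Suppose $\Pr(w=0)=0$. Then $\OPT=W$ if and only if $\mu_1=\mu_2$ and either
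both bidders or neither are constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Say bidder~1 is constant. Given $t_2$, the expected revenue is
$\min(\mu_1,t_2)$. By Jensen's inequality no-disclosure is optimal. (This is a case
of Proposition~3.1 of \citealp{bdpz21}.)

(2) If the environment is not regular, then $l_i=h_j$ with $i\ne j$. So $W=\mu_i$,
and no-disclosure earns $\mu_j$, as required.

Suppose it is regular, with $\mu_1\ge\mu_2$. Let $d=w_1-w_2$, and choose
$\lambda\in[0,1]$ with $\lambda\,\E d^+=\mu_1-\mu_2$. When $d>0$, disclose both
values with probability $\lambda$. Pool all remaining cases into one label. The
expectation of $d$ over the pooled event is $\E d-\lambda\,\E d^+=0$, so the two
scores are tied there and $R=\max(w_1,w_2)$. On the disclosed event,
$R=w_2=\max(w_1,w_2)-d$. Thus $\E R=W-(\mu_1-\mu_2)$, and
Theorem~\ref{thm:main} applies.

(3) Sufficiency follows from (1) and (2). Conversely, if $\OPT=W$, then
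Corollary~\ref{cor:criterion} gives a relaxed structure with $\bar x_1=\bar x_2$
almost surely. Hence $\mu_1=\mu_2$. If exactly one bidder were constant, we would
have $W>\mu_1=\OPT$.
\end{proof}

\subsection{Many Bidders}

No weaker condition on the means can replace equality in
Corollary~\ref{cor:means}. In particular, it is not enough that the two largest
means agree.

\begin{proposition}[Unequal Means]
Let $\mu_1\ge\dots\ge\mu_n>0$ with $\mu_1>\mu_n$. There is an environment with
these means and no constant bidder in which $\OPT<W$.
\end{proposition}

\begin{proof}
Choose $0<\epsilon<\min(\mu_n,\mu_1-\mu_n)$. Let all $v_i=2\mu_1$, and take the two
equally likely states
\[
w^A=(0,\epsilon,\dots,\epsilon,\mu_n+\epsilon),\qquad
w^B=(2\mu_1,\,2\mu_2-\epsilon,\dots,2\mu_{n-1}-\epsilon,\,\mu_n-\epsilon).
\]
Suppose that a relaxed structure has $R=\max_iw_i$ almost surely. In state $A$ only
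bidder $n$ is efficient, so $\bar x_1\le\bar x_n\le\mu_n+\epsilon$ there. The event
$\{\bar x_1>\mu_n+\epsilon\}$ has positive probability, since $\E\bar x_1=\mu_1$.
It occurs only in state $B$, so calibration forces $\bar x_1=2\mu_1$ on it. Every
other bidder has $h_j<2\mu_1$. Hence $R<\max_iw_i$ on this event, a contradiction.
\end{proof}

On the other hand, a bidder can be strictly stronger than each rival and still keep
no rent. The next example locates the boundary exactly.

\begin{proposition}[An Irrational Threshold]\label{prop:irrational}
Let $w=(1,0,0)$ with probability $p\in(0,1)$, and $w=(0,1,1)$ otherwise. Then
$\OPT=W$ if and only if $p\le2-\sqrt2$.
\end{proposition}

\begin{proof}
Call the two states $A$ and $B$. If $p\le1/2$, shortlist everyone in $A$ and
bidders $2,3$ in $B$. Then \eqref{eq:shortlist} holds. If $p>1/2$, shortlist
everyone in $B$, and in $A$ shortlist bidder~1 and a uniformly chosen rival. Then
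\eqref{eq:shortlist} becomes $(1-p)/(1-p/2)\ge p$, that is, $p\le2-\sqrt2$.

Conversely, suppose $\OPT=W$. The environment is regular, so some calibrated $t$
has $t_1=\max(t_2,t_3)$ on $A$. By calibration, $t_1>0$ and $t_2,t_3<1$ on $A$. Let
$o(\tau)=\tau/(1-\tau)$. Since $\one_A=w_1=1-w_j$ for $j=2,3$, calibration gives
\[
\E[o(t_j);A]=\E[t_j;\,t_j<1]\le1-p,\qquad
\E[1/o(t_1);A]=\E[1-t_1;\,t_1>0]\le1-p .
\]
On $A$ we have $o(t_1)\le o(t_2)+o(t_3)$. The Cauchy--Schwarz inequality now gives
$p^2\le2(1-p)^2$, that is, $p\le2-\sqrt2$.
\end{proof}

\section{Computing Optimal Structures}

In this section the input consists of rational values $v_i$ and a list of rational
CTR vectors with positive rational probabilities. The number of bidders is part of
the input.

\begin{theorem}[Approximation Scheme]\label{thm:fptas}
Given such an environment and a rational $\epsilon\in(0,1)$, one can compute a
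finite, exactly calibrated structure with revenue at least $(1-\epsilon)\OPT$, in
time polynomial in the input length and $1/\epsilon$.
\end{theorem}

A uniform grid is not enough for our argument, because a bidder who is almost
constant can be moved only by a tiny amount. We refine the grid geometrically near
every possible value.

\begin{proof}
Let $C$ consist of $0$ and all possible values of all $w_i$. Let $\Delta$ be the
least distance between two points of $C$, and $p$ the least probability of a state.
Put
\[
\theta=\frac{\epsilon}{2(8|C|+n+3)},\qquad\gamma=\theta p\Delta .
\]
For each gap $(c,c')$ let $d_k=\frac12(c'-c)(1+\theta)^{-k}$, for $k=0,1,\dots$ up
to the first index with $d_k\le\gamma$. Let $\Gamma$ consist of $C$ and all points
$c+d_k$ and $c'-d_k$, and let $F=\Gamma\setminus C$. The number of these points and
their bit lengths are polynomial. In the lower and upper halves of $(c,c')$ we
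have, respectively,
\begin{equation}\label{eq:grid}
0\le\phi(z)-\bar z\le\max\{\theta(\bar z-c),\gamma\},\qquad
0\le\bar z-\phi(z)\le\max\{\theta(c'-\bar z),\gamma\}.
\end{equation}
Let $x$ be an optimal relaxed structure. It is used only in the analysis.

\step{Step 1: Bounding the cost of repair.}
Let $P$ be a lower half of $(c,c')$ that meets $T_i$. By calibration,
\[
\E[\bar x_i-c;\,x_i\in P]=\E[w_i-c;\,x_i\in P]\le\E(w_i-c)^+ .
\]
By \eqref{eq:inside}, $\E(w_i-c)^+\ge p\Delta$. So \eqref{eq:grid} bounds the
numerator for $P$ in \eqref{eq:roundcost} by $2\theta\,\E(w_i-c)^+$. Since $w_i$
never lies in $(c,c')$, we have $\beta_i(P)\ge\frac12\E(w_i-c)^+$. Thus $P$
contributes at most $4\theta$. The same argument with $\E(c'-w_i)^+$ applies to
upper halves. Hence \eqref{eq:roundcost} holds with $\eta=8\theta|C|$.

\step{Step 2: Bounding the change in prices.}
In an upper half, $\bar z\ge c'-\bar z$ and $\bar z\ge\Delta/2$. So
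\eqref{eq:grid} gives $\phi(z)\ge(1-2\theta)\bar z$ for all $z$. It also gives
$\phi(z)\le(1+\theta)\bar z$ whenever $\bar z>\gamma$. For $c>0$ this is because
$\gamma\le\theta c$, and for $c=0$ it is because $\bar z$ then lies between two
consecutive $d_k$. On $\{\bar x_{(1)}>\gamma\}$, rounding therefore multiplies the
ratio $\bar x_{(2)}/\bar x_{(1)}$ by at least $1-3\theta$.

The complementary event contributes at most
$\sum_i\E[w_i;\,\bar x_i\le\gamma]\le n\gamma$ to $\E R$. Every mean is at least
$p\Delta$, so no-disclosure shows that $n\gamma\le n\theta\,\OPT$. By
Lemma~\ref{lem:round}, some calibrated $t\in\Gamma^n$ has
\[
\Rev_F(t)\ge(1-8\theta|C|)(1-3\theta)(1-n\theta)\OPT\ge(1-\epsilon/2)\OPT .
\]

\step{Step 3: Optimizing over the grid.}
Maximizing $\Rev_F$ over calibrated structures on $\Gamma^n$ is a linear program in
the probabilities $\pi(w,y)\ge0$. It has one equation $\sum_y\pi(w,y)=\Pr(w)$ for
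each state, and one equation $\sum_{w,y:\,y_i=a}\pi(w,y)(w_i-a)=0$ for each $i$ and
$a\in\Gamma$. It is feasible and bounded, and has polynomially many equations with
coefficients of polynomial bit length. For such a program, the ellipsoid method
finds an optimal solution of polynomial support in polynomial time, provided the
constraints of the dual can be separated in polynomial time
\citep[Theorem~6.4.9 and Lemma~6.5.15]{gls88}.

Separation amounts to maximizing $R_F(w,y)+\sum_kf_k(y_k)$ over $y\in\Gamma^n$ for
each state $w$, where $f_k(a)=\alpha_k(a)(w_k-a)$ for given multipliers
$\alpha_k(a)$. We check $y=0$ directly. Every other profile is of one of two kinds.
\begin{itemize}
\item A winner $i$ has score $a>0$ and a runner-up $j$ has score $b$, where $b<a$
or $b=a\in F$. We enumerate $(i,j,a,b)$ and evaluate
\[
w_i\,\frac ba+f_i(a)+f_j(b)+\sum_{k\ne i,j}\ \max_{z\in\Gamma,\,z\le b}f_k(z).
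\]
\item A set $S$ of exactly $q\ge2$ bidders is tied at the highest score
$a\in C\setminus\{0\}$. We enumerate $(a,q)$ and maximize
\[
\sum_{k\in S}\Bigl(\frac{w_k}q+f_k(a)\Bigr)+\sum_{k\notin S}\ \max_{z\in\Gamma,\,z<a}f_k(z)
\]
over sets $S$ of size $q$, which is done by sorting.
\end{itemize}
The best of these candidates is a maximizer.

\step{Step 4: Implementing the ties.}
Apply Lemma~\ref{lem:ties} to the optimal solution, with $\eta=\epsilon/8$ and
$L=\lceil8/\epsilon\rceil$. Let $g$ be the least distance between points of
$\Gamma$, and take $\delta=\eta pg/(2L)$. Then $\delta L\le g/2$ and
$\delta L\le\eta\min F$. The denominator in \eqref{eq:tiecost} is at least $pg/2$,
so $\kappa_i\le\eta$, as that proof requires. The revenue of the result is at least
$(1-\epsilon/2)^2\OPT\ge(1-\epsilon)\OPT$.

All probabilities and scores are explicit rationals of polynomial length. If the
tentative labels in Lemma~\ref{lem:repair} are drawn from one common uniform
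variable, the final structure also has polynomial support.
\end{proof}

The next result indicates what an exact algorithm would have to do. It also shows
that the hypothesis $\Pr(w=0)=0$ in Proposition~\ref{prop:two} cannot be dropped.
The proof is in Appendix~\ref{app:roots}.

\begin{proposition}[Exact Extraction]\label{prop:roots}
The sum-of-square-roots problem \citep{ggj76}, which asks whether
$\sum_k\sqrt{u_k}\le q$ for given positive integers $u_1,\dots,u_N,q$, reduces in
polynomial time to deciding whether $\OPT=W$ for two bidders.
\end{proposition}

\section{Conclusion}

Correlated calibrated signals give the seller control over tie-breaking, away from
at most $n$ critical levels. Once this is recognized, her problem has an attained
relaxed optimum, a dual, and an efficient approximation. Full extraction asks only
that the efficient bidder can always be placed in a tie at the top, and symmetry is
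one of many ways to arrange this.

We have kept the single slot and the known values of the original model. With
private values the seller no longer knows where the ties are, and our construction
does not apply. Our algorithm also needs the prior as an explicit list. We leave
open whether it extends to priors with a short description and exponentially many
states, such as independent click-through rates.

\appendix

\section{A Lower Bound on the Number of Signals}\label{app:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take unit values, let $X$ be uniform on $\{-1,1\}$, and put $w_1=1/2+X/8$ and
$w_2=1/2+X/4$. Bidder~2 is efficient when $X=1$, and bidder~1 when $X=-1$.

Fix a calibrated $t$ with at most $K$ scores per bidder. Let $\lambda=W-\Rev(t)$,
let $\pi$ be the probability that the inefficient bidder wins, and let
$d=\E|t_1-t_2|$. The two values differ by $1/8$, and all values and scores lie in
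$[1/4,3/4]$. Hence
\begin{equation}\label{eq:loss}
\lambda=\E\Bigl[\max_iw_i-w_{i^*}\Bigr]+\E\Bigl[w_{i^*}\frac{|t_1-t_2|}{t_{(1)}}\Bigr]
\ge\frac\pi8+\frac d3 .
\end{equation}

Let $a$ be a score of bidder~1, so that $|a-1/2|\le1/8$. Let $Q$ be either
$(a,\infty)$ or $[a,\infty)$. Put $A_i=\{t_i\in Q\}$ and
$q=\Pr(A_1\mathbin{\triangle}A_2)$, and let
\[
m_i=\E[t_i-1/2;\,A_i]=\E(t_i-a)^++(a-1/2)\Pr(A_i).
\]
Then $m_2-m_1\le d+q/8$. Also $m_1\ge0$, since $m_1$ is the expectation of a
mean-zero variable over an upper tail.

On $A_1\mathbin{\triangle}A_2$ we have $\one_{A_2}-\one_{A_1}=X$ unless the
inefficient bidder wins. Calibration gives $\E[X;A_1]=8m_1$ and $\E[X;A_2]=4m_2$.
Therefore
\[
q-2\pi\le\E[X(\one_{A_2}-\one_{A_1})]=4m_2-8m_1\le4(m_2-m_1)\le4d+q/2 .
\]
By \eqref{eq:loss}, $q\le4\pi+8d\le32\lambda$.

Whenever $t_1\ne t_2$, one of the at most $2K$ sets $Q$ separates the two scores.
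So $\Pr(t_1\ne t_2)\le64K\lambda$. A tie goes to the inefficient bidder with
probability $1/2$, so $\Pr(t_1=t_2)\le2\pi\le16\lambda$. Adding the two bounds
gives $1\le80K\lambda$.
\end{proof}

\section{Sums of Square Roots}\label{app:roots}

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
Let $\sigma=\sum_k\sqrt{u_k}$ and $a=1/(q^2+\sum_ku_k)$. Take $v_1=\max_ku_k$ and
$v_2=1$. Let $w$ equal each of $(u_1,0),\dots,(u_N,0),(0,1)$ with probability $a$,
counting repeated entries with multiplicity, and $(0,0)$ with the remaining
probability $1-(N+1)a\ge0$. The environment is regular. By
Corollary~\ref{cor:criterion}, $\OPT=W$ if and only if some calibrated structure
has $t_1=t_2$ almost surely on $\{w\ne0\}$. We show that this happens exactly when
$\sigma\le q$.

Suppose that such a structure exists. On $A=\{w_1>0\}$ we have $w_2=0$, and so
$0<t_1=t_2<1$. With $o(\tau)=\tau/(1-\tau)$, calibration gives
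\begin{align*}
\E[o(t_2);A]&\le\E[o(t_2)(1-w_2);\,t_2<1]\le\E t_2=a,\\
\E[w_1/o(t_1);A]&=\E[w_1/t_1;\,t_1>0]-\E w_1\le1-a\textstyle\sum_ku_k=aq^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $(a\sigma)^2=(\E\sqrt{w_1})^2\le a^2q^2$.

Conversely, suppose $\sigma\le q$. Let $o_k=\sqrt{u_k}/\sigma$ and
$\tau_k=o_k/(1+o_k)$. Give both bidders the score $\tau_k$ in the $k$th state
$(u_k,0)$, and also on a part of state $(0,1)$ of probability $ao_k$. These parts
exhaust that state, since $\sum_ko_k=1$. Give bidder~2 the score $0$ in state
$(0,0)$. He is then calibrated.

For bidder~1, label $k$ is calibrated if its total probability is
$au_k/\tau_k=a(1+o_k)u_k/o_k$. This is at least the probability $a(1+o_k)$ already
assigned to it, because $o_k\le1\le u_k$. We take the difference from state
$(0,0)$. There is enough probability for all $k$ together, since
\[
\sum_k\frac{au_k}{\tau_k}=a\Bigl(\sum_ku_k+\sigma^2\Bigr)\le1 .
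\]
On what remains of state $(0,0)$, give bidder~1 the score $0$.
\end{proof}

\end{document}
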